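\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=[rgb]{0.5,0,0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Oish}{\widetilde{O}}
\newcommand{\Omish}{\widetilde{\Omega}}
\newcommand{\yes}{\texttt{YES}}
\newcommand{\no}{\texttt{NO}}

\title{Adjacency Oracles for Spanners of Every Stretch\\ in Nearly Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $n$-node graph has a $(2k-1)$-spanner on $O(n^{1+1/k})$ edges.
How much of a dense graph must we read before committing to such a spanner, if we only have to deliver it as an \emph{adjacency oracle}, a data structure that decides in polylogarithmic time whether a given edge was selected?
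Bodwin and Fleischmann showed that $\Oish(n^{3/2})$ time is enough for $k=2,3$, and asked whether any polynomially subquadratic bound is possible for $k>3$.

We show that $\Oish(n^{1+2/(k+1)})$ time is enough for every $k$, with stretch exactly $2k-1$ and $\Oish(n^{1+1/k})$ edges.
For $k\le4$ the time drops to $\Oish(n^{1+1/k})$.
The same bounds hold for weighted graphs whose adjacency lists are sorted by weight.

We also prove nearly matching lower bounds.
Under the girth conjecture, $\Omish(n^{1+2/(k+9)})$ time is necessary, so the optimal exponent is $1+2/k-\Theta(1/k^2)$.
Without any conjecture, our running times for stretch $3$ and $5$ are optimal up to logarithmic factors, and stretch $15$ requires $\Omish(n^{7/6})$ time although the spanner has only $\Oish(n^{9/8})$ edges.
Thus an implicit spanner can be polynomially more expensive to build than its own size.
\end{abstract}

\tableofcontents

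\section{Introduction}

A \emph{$t$-spanner} of a graph $G$ is a subgraph $H$ whose distances exceed those of $G$ by a factor of at most $t$, called the \emph{stretch}.
Every $n$-node graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}, which is best possible under the girth conjecture of Erd\H{o}s \cite{Erdos64}.
Baswana and Sen \cite{BS07} match this size, up to a factor of $k$, in time nearly linear in the number $m$ of input edges.
An algorithm that lists the edges of a spanner cannot be much faster, since it must locate every bridge of $G$.

Bodwin and Fleischmann \cite{BF24} observed that this obstacle disappears if the output is implicit: a bridge only has to be accepted when somebody asks about it.

\begin{definition}[Adjacency Oracles \cite{BF24}]
An \textbf{adjacency oracle} for a subgraph $H\subseteq G$ is a data structure that, given a pair of nodes, reports deterministically and in $\Oish(1)$ time whether the pair is an edge of $H$.\footnote{The notations $\Oish$ and $\Omish$ suppress factors polylogarithmic in $n$. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$.}
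\end{definition}

This paper is about the following problem.

\begin{mdframed}[backgroundcolor=gray!20]
\texttt{Spanner Adjacency Oracle}:
\begin{itemize}
\item \textbf{Input:} Probe access to a simple undirected graph $G$ on $n$ nodes, and an integer $k\ge2$.
\item \textbf{Output:} An adjacency oracle for a $(2k-1)$-spanner of $G$ with $\Oish(n^{1+1/k})$ edges.
\end{itemize}
\end{mdframed}

As in \cite{BF24}, the input is available both as an adjacency list and as an adjacency matrix.
A \emph{degree probe} returns the degree of a node, a \emph{neighbor probe} returns a specified cell of its list, and an \emph{adjacency probe} tells whether a pair is an edge.\footnote{Some work on local algorithms \cite{PRVY19,ACLP23} lets an adjacency probe also return the position of the edge in the lists. Our lower bounds are for the model of \cite{BF24}, in which it does not.}
In a weighted graph the last two probes also return the weight.

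Bodwin and Fleischmann solve the problem for unweighted graphs and $k\in\{2,3\}$ in $\Oish(n^{3/2})$ time.
For larger $k$ they obtain time $\Oish(n+m/\rho)$ at the price of a factor $\rho^2$ in the size, which gives no polynomial speedup at the optimal size.
They ask whether polynomially subquadratic time is possible for $k>3$.
We know of no later progress on this question, and of no superlinear lower bound for any $k$.

\subsection{Adjacency Oracles for Spanners of Every Stretch}

Our first result answers the question, with a running time that approaches $n$ as $k$ grows.

\begin{theorem}[Adjacency Oracles for $(2k-1)$-Spanners]\label{thm:upper}
Let $k\ge2$, and let $G$ be an $n$-node graph that is either unweighted, or positively weighted with each adjacency list sorted by weight.
A randomized algorithm constructs, with high probability, an adjacency oracle for a $(2k-1)$-spanner of $G$ with $\Oish(n^{1+1/k})$ edges. Its running time is
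\begin{itemize}
\item $\Oish(n^{1+2/(k+1)})$ for every $k$, and
\item $\Oish(n^{1+1/k})$ for $k\in\{2,3,4\}$.
\end{itemize}
The oracle occupies $\Oish(n^{1+1/k})$ words.
\end{theorem}

The hidden factors depend neither on $k$ nor on the weights.
A query makes a single adjacency probe, to check that the pair is an edge and to learn its weight.
As noted in \cite{BF24}, sampling breaks down on weighted graphs with arbitrarily ordered lists; the theorem shows that sorted lists remove the difficulty entirely.

\subsection{Lower Bounds}

It is natural to guess that the right running time is always the size of the spanner.
Theorem~\ref{thm:upper} achieves this for $k\le4$, but the guess is false in general.

The \emph{girth conjecture for $h$} states that for all large $N$ there is an $N$-node graph with $\Omega(N^{1+1/h})$ edges and girth at least $2h+2$.
It is true for $h=1$ (complete bipartite graphs), for $h=2$ (projective planes), and for $h=3,5$ \cite{Benson66}.

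\begin{theorem}[Lower Bounds for Spanner Oracles]\label{thm:lower}
Fix $k\ge2$ and let $h=\lfloor k/3\rfloor$.
Consider an algorithm that solves \texttt{Spanner Adjacency Oracle} with probability at least $2/3$ on every unweighted graph.
Its queries may make $\Oish(1)$ probes of any kind.
\begin{enumerate}
\item If the girth conjecture holds for $k$, then its preprocessing makes $\Omish(n^{1+1/k})$ probes.
\item If $k\ge3$ and the girth conjecture holds for $h$, then its preprocessing makes $\Omish\big(n^{(1-\frac1k)(1+\frac1{h+1})}\big)$ probes.
\end{enumerate}
\end{theorem}

The second bound is polynomially larger than the size of the spanner for $k=8$ and for all $k\ge10$.
It needs the conjecture only at a third of the stretch, and so this separation is unconditional for $k=8,10,11$, among others.

\begin{corollary}
Under the girth conjecture, for every fixed $k\ge2$, the optimal time for \texttt{Spanner Adjacency Oracle} is between $\Omish(n^{1+2/(k+9)})$ and $\Oish(n^{1+2/(k+1)})$.
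\end{corollary}
\begin{proof}
For $k\le9$ we have $1/k\ge2/(k+9)$.
For $k\ge9$, since $h+1\le(k+3)/3$, the exponent in the second bound is at least $1+\frac{2(k-3)}{k(k+3)}\ge1+\frac2{k+9}$.
\end{proof}

The table lists some cases, without logarithmic factors. A star marks a use of the girth conjecture.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
Stretch & Size & Previous time & New time & New lower bound\\\hline
$3$ & $n^{3/2}$ & $n^{3/2}$ \cite{BF24} & $n^{3/2}$ & $n^{3/2}$\\
$5$ & $n^{4/3}$ & $n^{3/2}$ \cite{BF24} & $n^{4/3}$ & $n^{4/3}$\\
$7$ & $n^{5/4}$ & $m$ \cite{BS07} & $n^{5/4}$ & $n^{5/4}$ $(\star)$\\
$15$ & $n^{9/8}$ & $m$ \cite{BS07} & $n^{11/9}$ & $n^{7/6}$\\
$2k-1$ & $n^{1+1/k}$ & $m$ \cite{BS07} & $n^{1+2/(k+1)}$ & $n^{1+2/(k+9)}$ $(\star)$
\end{tabular}
\end{center}

\subsection{Our Techniques vs.\ Earlier Work}

Like \cite{BF24}, we run Baswana--Sen clustering on a sample of the edges, and we accept at query time any edge that the sample failed to account for.
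We count these edges by the argument behind the sampling lemma of Karger, Klein, and Tarjan \cite{KKT95}.

To make a small sample go further, the nodes of a star pool their samples.
Contracting stars within each degree class is due to Dory, Fischer, Khoury, and Leitersdorf \cite{DFKL21}, and Fischer, Horowitz, and Oshman \cite{FHO22} run Baswana--Sen on a sample of the contracted graph.
These are massively parallel algorithms: they read every edge, and they settle for stretch $O(k)$.
We have to avoid the constant-factor loss in stretch, and we cannot afford to find the stars, which is already the bottleneck for stretch $5$ in \cite{BF24}.

We handle the two problems together.
A node that fails to find a star has a neighbor of much larger degree, and we move to that neighbor and try again.
A single such move appears in the local $5$-spanner algorithms of \cite{PRVY19,ACLP23}.
Iterating it gives clusters of many radii, in which larger radius is compensated by a smaller number of centers.
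The exchange rate turns out to be exactly the one needed to keep the stretch at $2k-1$.
For weighted graphs we add the standard device of looking only at the lightest edges of each node (see, e.g., \cite{CZ01}).

Our lower bounds plant an indispensable edge that looks like an ordinary one, as do the bounds for local algorithms in \cite{LRR20,PRVY19}.
They also use blow-ups of high-girth graphs, which are familiar from fault-tolerant spanners \cite{BDPV18}.
The new ingredients are a reduction showing that preprocessing must \emph{discover} edges of an underlying skeleton, and a skeleton in which every such discovery is expensive.

We do not determine the exact exponent beyond stretch $7$.

\paragraph{Open Question.}
What is the optimal preprocessing time for $k\ge5$? In particular, is $\Oish(n^{6/5})$ time enough for stretch $9$?

\section{Filtering Edges by Sampling}\label{sec:filter}

In this section and the next, $C$ is a sufficiently large constant and $w(e)$ is the weight of an edge $e$; in an unweighted graph all weights are $1$.
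We assume $k\le\log_2n$, since a larger $k$ can be replaced by $\lfloor\log_2n\rfloor$.
We write $e'\prec e$ for the order of the edges by weight, with ties broken by the names of the endpoints.
The adjacency lists need not respect this tie-breaking.

During preprocessing we \emph{record} some edges, all of which belong to $H$.
An edge $e$ is \emph{$t$-spanned} if its endpoints are joined by a walk of at most $t$ recorded edges, none heavier than $e$.
If every edge outside $H$ is $t$-spanned, then $H$ is a $t$-spanner.

\subsection{Edge Classes}

Fix an integer $r\ge2$. Each of our subroutines will take $\Oish(nr)$ time.
Let $\tau_d(v)$ be the weight in the $d$th cell of the list of $v$, or $\infty$ if $\deg(v)<d$.
For an edge $e=(u,v)$, let $\tau_d(e)=\max\{\tau_d(u),\tau_d(v)\}$.
We partition the edges as follows.
\begin{itemize}
\item The edge $e$ is in the \textbf{light class} if $w(e)<\tau_r(e)$. The \emph{rate} of this class is $q=1$.
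\item For $d\in\{r,2r,4r,\dots\}$ with $d<n$, the edge $e$ is in \textbf{class $d$} if $\tau_d(e)\le w(e)<\tau_{2d}(e)$. The rate of this class is $q=r/d$.
\end{itemize}
In an unweighted graph, class $d$ consists of the edges whose smaller endpoint degree lies in $[d,2d)$.
We store the $O(n\log n)$ relevant values $\tau_d(v)$, so that the class of an edge can be computed in $\Oish(1)$ time.

\begin{lemma}\label{lem:sample}
For any class, we can draw a sample that contains each of its edges independently with probability $q$, in $\Oish(nr)$ time with high probability.
\end{lemma}
\begin{proof}
Every light edge is in the first $r$ cells of one of its endpoints, so we can read them all.
An edge $e$ of class $d$ has an endpoint $u$ with $w(e)<\tau_{2d}(u)$.
Call $u$ its owner, choosing the smaller name if both endpoints qualify.
Then $e$ is in the first $2d$ cells of its owner.
At each node, select each of the first $2d$ cells independently with probability $r/d$, using geometric skips, and retain the selected edges that are in class $d$ and owned by this node.
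\end{proof}

\subsection{The Filter Step}

Let $F$ be a set of edges from one class, each oriented to have a \emph{left} and a \emph{right} endpoint.
A node may occur on both sides, and we treat its two roles separately.

\begin{definition}[Clusterings]
A \textbf{clustering of radius $R$} of one side of $F$ is a map $c$ from the nodes on that side to a set of \emph{centers}, with the following property.
Whenever $v$ is the endpoint of $e\in F$ on that side, $v$ is joined to $c(v)$ by a walk of at most $R$ recorded edges, none heavier than $e$.
\end{definition}

The \emph{trivial} clustering $c(v)=v$ has radius $0$ and $n$ centers.
A clustering for $F$ is also one for any subset of $F$.

A filter step takes a clustering $c$ of one side, with radius $R$ and center set $S$, and a clustering $\beta$ of the other side, with radius $\rho$ and center set $Y$.
For $e=(u,v)\in F$ with $v$ on the first side, we call $c(v)$ the \emph{cluster} of $e$ and $\beta(u)$ its \emph{block}.
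The step is either a \emph{growth step}, which comes with a \emph{gain} $K\ge1$, or a \emph{final step}, for which we set $K=\max\{|S|,1\}$.
We call $|Y|\cdot K$ the \emph{load} of the step.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{Filter Step}
\begin{itemize}
\item In a growth step, \emph{mark} each center in $S$ independently with probability $1/K$. In a final step, mark nothing.
\item Draw a fresh sample of $F$ at rate $q$.
\item For each block, scan its sampled edges in the order $\prec$. Record an edge if it is the first one in the scan with its cluster. As soon as an edge with a marked cluster is recorded, call it the \emph{exit edge} of the block and end the scan.
\end{itemize}
\end{mdframed}

The step assigns a fate to every $e\in F$, whether or not $e$ was sampled:
\begin{itemize}
\item $e$ \textbf{survives} if its block has an exit edge $e'\prec e$;
\item otherwise, $e$ is \textbf{covered} if the step recorded an edge $e'\prec e$ with the same block and the same cluster;
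\item otherwise, $e$ is \textbf{kept}.
\end{itemize}
The kept edges go into $H$. They include the edges recorded by the step, but most of them may never be seen during preprocessing.
No edge survives a final step.

\begin{lemma}\label{lem:stretch}
Every covered edge is $(2R+2\rho+1)$-spanned.
Moreover, let $c'(u)$ be the cluster of the exit edge of block $\beta(u)$.
Then $c'$ is a clustering of the block side of the surviving edges, with radius $R+2\rho+1$ and with the marked centers as its center set.
\end{lemma}
\begin{proof}
Let $e=(u,v)$, and let $e'=(u',v')\prec e$ be the recorded edge that makes $e$ survive or be covered.
In both cases $\beta(u)=\beta(u')$, so there is a walk
\[
u\leadsto\beta(u)\leadsto u'\to v'\leadsto c(v')
\]
of at most $2\rho+1+R$ recorded edges.
None is heavier than $e$, because $e,e'\in F$ and $w(e')\le w(e)$.
If $e$ survives, the walk ends at $c'(u)$.
If $e$ is covered, then $c(v')=c(v)$, and $R$ further edges lead to $v$.
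\end{proof}

\begin{lemma}\label{lem:kept}
With high probability, a step of load $L$ keeps $O(Lq^{-1}\log n)$ edges.
\end{lemma}
\begin{proof}
Condition on everything that happened before the step, and fix a block.
Go through \emph{all} of its edges in the order $\prec$.
When we reach an edge, the earlier outcomes already determine whether it is kept.
If it is, we reveal whether it was sampled; this happens with probability $q$, and exactly then the edge is recorded.
When an edge is recorded, we reveal the mark of its cluster, which we have not looked at before.

Let $T=\lceil CK\ln n\rceil$.
In a growth step each recorded edge ends the scan with probability $1/K$, so more than $T$ edges are recorded with probability at most $n^{-C}$.
In a final step at most $|S|\le T$ edges are recorded.
If at most $T$ edges are recorded but at least $\lceil2T/q\rceil$ are kept, then $\lceil2T/q\rceil$ independent trials of success probability $q$ had at most $T$ successes.
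By the Chernoff bound, this has probability at most $\exp(-T/4)\le n^{-C/4}$.
A union bound over the $|Y|\le n$ blocks completes the proof.
\end{proof}

A \emph{schedule} is a sequence of growth steps followed by a final step.
Each step after the first acts on the survivors of the previous one and uses the clustering $c'$ of Lemma~\ref{lem:stretch} for its clusters.
Thus the clusters switch sides at every step.

\begin{lemma}\label{lem:schedule}
Suppose that membership in $F$ and the orientation of an edge can be computed in $\Oish(1)$ time.
Then a schedule of $O(\log n)$ steps runs in $\Oish(nr)$ time with high probability, and afterwards the fate of any edge in every step can be computed in $\Oish(1)$ time.
\end{lemma}
\begin{proof}
For each step, store the maps $c$ and $\beta$, the exit edges, and a balanced search tree of the recorded edges keyed by block and cluster.
The fate of an edge in that step takes $O(1)$ lookups.
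To draw the sample for a step, apply Lemma~\ref{lem:sample}, and discard the edges that are not in $F$ or did not survive all earlier steps.
The rest of the step consists of sorting and scanning the sample, and $\Oish(n)$ further work.
\end{proof}

\section{Constructing Adjacency Oracles for $(2k-1)$-Spanners}

\subsection{Approximately Regular Graphs}

We begin with a calculation that explains the exponent; the proofs do not depend on it.
Suppose that $G$ is unweighted and that all degrees are $\Theta(D)$.
Let $x=n^{1/k}$, so that we may keep about $nx$ edges.
If $D\le r$, we can read the whole graph.
Otherwise, scanning the lists of $\Oish(n/D)$ random nodes covers $G$ by stars in $\Oish(n)$ time.

Use these stars as blocks. A step with gain $K$ then keeps
\[
\Oish\left(\frac nD\cdot K\cdot\frac Dr\right)=\Oish\left(\frac{nK}r\right)
\]
edges, whatever the value of $D$.
So we can afford the gain $K=xr$, and the step increases the radius by $3$.
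The Baswana--Sen algorithm divides the number of clusters by $x$ for each unit of radius.
We keep pace with it when $xr=x^3$, that is, when the running time is $nr=n^{1+2/k}$.

\subsection{Extending to General Graphs}

In a general graph, nodes of degree $d$ may be adjacent only to nodes of far larger degree, whose lists are too long to scan.
The next lemma turns this to our advantage.

\begin{lemma}\label{lem:types}
Fix a class $d$ and let $d_j=dr^{j-1}$.
With high probability, in $\Oish(nr)$ time we can record $\Oish(n)$ edges and compute the following.
\begin{itemize}
\item For each $j\ge1$ with $d_j<n$, a set $S_j$ of $O((n/d_j)\log n)$ nodes.
\item For each node $v$ of degree at least $d$, a \emph{type} $j$ with $d_j<n$, and a center in $S_j$ that is joined to $v$ by a walk of $j$ recorded edges, each of weight at most $\tau_d(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
There are $O(\log n)$ values of $j$ with $d_j<n$.
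For each, put every node in $S_j$ independently with probability $\min\{1,C\ln n/d_j\}$.
The size bound follows from the Chernoff bound.
For a node $v$ with $\deg(v)\ge d_j$, call an edge $(v,z)$ of weight at most $\tau_{d_j}(v)$ a \emph{$j$-pointer} of $v$ if
\[
\text{(A)}\quad z\in S_j\qquad\text{or}\qquad\text{(B)}\quad\tau_{d_{j+1}}(z)\le\tau_{d_j}(v).
\]
To look for pointers, read the first $d_{j+1}$ cells of every node of $S_j$, and read $\lceil C\ln n\rceil$ random cells among the first $d_j$ of every such $v$.
This takes $\Oish(|S_j|d_{j+1}+n)=\Oish(nr)$ time.

If at least half of the first $d_j$ edges of $v$ satisfy (B), then the random cells contain a pointer with high probability.
Otherwise, at least $d_j/2$ of these edges $(v,z)$ have $w(v,z)\le\tau_{d_j}(v)<\tau_{d_{j+1}}(z)$, and so they lie in the first $d_{j+1}$ cells of $z$.
With high probability one of these nodes $z$ is in $S_j$, and we find a pointer when we read its list.
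Record one $j$-pointer for each $v$ and $j$.

Now start from $v_1=v$, and let $v_{j+1}$ be the other end of the $j$-pointer of $v_j$.
If this pointer satisfies (A), stop: the type of $v$ is $j$, and its center is $v_{j+1}$.
Otherwise (B) gives $\tau_{d_{j+1}}(v_{j+1})\le\tau_{d_j}(v_j)<\infty$.
Hence $d_{j+1}\le\deg(v_{j+1})<n$, and the walk can continue.
It must stop because $d_j$ grows, and by (B) all of its edges have weight at most $\tau_{d_1}(v_1)=\tau_d(v)$.
\end{proof}

For types $a\le b$, let $F_{d,a,b}$ consist of the edges of class $d$ whose endpoints have types $a$ and $b$.
Orient them with type $a$ on the left, using the names of the nodes when $a=b$.
An edge $e$ of class $d$ satisfies $w(e)\ge\tau_d(v)$ at both endpoints $v$.
So Lemma~\ref{lem:types} provides a clustering of the left side with radius $a$ and center set $S_a$, and one of the right side with radius $b$ and center set $S_b$.
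We call these the \emph{base} clusterings.

\paragraph{Preprocessing Algorithm.}
Set
\[
y=n^{1/(k+1)},\qquad r=\lceil y^2\rceil .
\]
Note that $r\ge2$.
Passing through a block of radius $\rho$ costs $2\rho+1$ units of radius.
Each extra unit of $\rho$ makes the blocks about $y^2$ times fewer, so we will be able to afford the gain $y^{2\rho+1}$.
The variable $N$ below tracks the number of clusters, up to a logarithmic factor.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{$(2k-1)$-Spanner Adjacency Oracle Preprocessing}
\begin{itemize}
\item Orient the light edges by the names of their endpoints. Starting from trivial clusters on the right and always using trivial blocks, run $k-1$ growth steps of gain $n^{1/k}$ and then a final step.
\item For each class $d$, apply Lemma~\ref{lem:types}. Then, for all $a\le b$ with $d_b<n$, run the following schedule on $F_{d,a,b}$.
\begin{itemize}
\item Take the base clustering of the right side as the clusters. Set $R\gets b$ and $N\gets n/(dy^{2b-2})$.
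\item Let $\rho\in\{a,b\}$ be the type of the side opposite to the current clusters. Apply the first rule that fits:
\begin{enumerate}
\item If $R+b=k$, run a final step with trivial blocks.
\item If $N\le y^{2\rho+1}$, run a final step with the base clustering as blocks.
\item Otherwise, run a growth step of gain $y^{2\rho+1}$ with the base clustering as blocks. Set $R\gets R+2\rho+1$ and $N\gets N/y^{2\rho+1}$, and repeat with the new clusters and the new $\rho$.
\end{enumerate}
\end{itemize}
\end{itemize}
\end{mdframed}

Write $W=ny^2/d$.
Since $d\ge r\ge y^2$ and $q=r/d$, we have
\begin{equation}\label{eq:W}
W\le n,\qquad W/q\le n,\qquad |S_j|=O(Wy^{-2j}\log n).
\end{equation}

\begin{lemma}\label{lem:invariant}
At the start of every step of the schedule for $F_{d,a,b}$, the clusters have radius $R$, and
\[
N=Wy^{-R-b}>1,\qquad R+b\le k .
\]
With high probability they have $O(N\log n)$ centers.
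\end{lemma}
\begin{proof}
The radius is given by Lemma~\ref{lem:stretch}.
Initially $N=Wy^{-2b}\ge n/d_b>1$.
Rule 3 preserves the identity, and it is applied only when the new value of $N$ exceeds $1$.
Therefore $y^{R+b}<W\le y^{k+1}$, and the integer $R+b$ is at most $k$.

The current centers are the nodes of $S_b$ that were marked in all steps so far.
The sequence of gains is not random, so each node is a current center independently, with probability at most $CN\ln n/n$.
As $N>1$, the Chernoff bound applies.
\end{proof}

In particular, every schedule has at most $k$ steps.

\paragraph{Query Algorithm.}
A query repeats, for one edge, the decisions of the schedule responsible for it.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{$(2k-1)$-Spanner Adjacency Oracle Query}
\begin{itemize}
\item If the pair is not an edge of $G$, output \no. If it is a recorded edge, output \yes.
\item Compute the class of the edge and, unless it is light, the types of its endpoints. This identifies its schedule.
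\item Find the first step of that schedule which the edge does not survive. Output \yes{} if it is kept there, and \no{} if it is covered.
\end{itemize}
\end{mdframed}

The query is deterministic, and it takes $\Oish(1)$ time by Lemma~\ref{lem:schedule}.
Let $H$ be the set of accepted edges.

\begin{lemma}\label{lem:spanner}
$H$ is a $(2k-1)$-spanner of $G$.
\end{lemma}
\begin{proof}
Every rejected edge is covered in some step, so we apply Lemma~\ref{lem:stretch}.
In the light schedule the blocks have radius $0$ and the clusters have radius at most $k-1$.
Under Rule 1 the bound is $2R+1=2(k-b)+1\le2k-1$.
Under Rules 2 and 3 we have $R+b\le k-1$ by Lemma~\ref{lem:invariant}, and $\rho\le b$.
Hence $2R+2\rho+1\le2k-1$.
\end{proof}

\begin{lemma}\label{lem:size}
With high probability, $|E(H)|=\Oish(n^{1+1/k})$.
\end{lemma}
\begin{proof}
The light schedule reaches its final step with $O(n^{1/k}\log n)$ centers, with high probability.
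So each of its steps has load $\Oish(n^{1+1/k})$, and its rate is $1$.

We claim that every step for $F_{d,a,b}$ has load $\Oish(Wy)$.
Under Rules 2 and 3, by \eqref{eq:W} and Lemma~\ref{lem:invariant}, there are $\Oish(Wy^{-2\rho})$ blocks and $K=\Oish(y^{2\rho+1})$.
Under Rule 1 there are $n=y^{k+1}$ blocks and $K=\Oish(N)=\Oish(Wy^{-k})$.
This proves the claim.
By Lemma~\ref{lem:kept} and \eqref{eq:W}, the step keeps $\Oish(Wy/q)=\Oish(ny)$ edges.

There are polylogarithmically many steps in all, and Lemma~\ref{lem:types} records $\Oish(n)$ further edges.
\end{proof}

The polylogarithmically many schedules take $\Oish(nr)$ time each.
A step stores $O(n)$ words in addition to its recorded edges, which belong to $H$.
We have proved the first part of Theorem~\ref{thm:upper}.

\begin{theorem}
With high probability, the construction above takes $\Oish(n^{1+2/(k+1)})$ time and yields an adjacency oracle, of $\Oish(n^{1+1/k})$ words, for a $(2k-1)$-spanner with $\Oish(n^{1+1/k})$ edges.
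\end{theorem}

\subsection{Faster Oracles for $3$-, $5$-, and $7$-Spanners}

For small $k$, shorter schedules allow a smaller sample.

\begin{theorem}
For $k\in\{2,3,4\}$, the same guarantees can be achieved in $\Oish(n^{1+1/k})$ time.
\end{theorem}
\begin{proof}
Let $x=n^{1/k}$ and $r=\lceil x\rceil$.
We change only the schedule for $F_{d,a,b}$, which again starts with the base clustering of the right side as its clusters.
Now $|S_j|=\Oish(n/(dx^{j-1}))$, and $x^b\le d_b<n$ gives $b\le k-1$.
Since $q\ge x/d$, it suffices by Lemma~\ref{lem:kept} that every step has load $\Oish(L)$, where $L=nx^2/d$.
The stretch bounds below come from Lemma~\ref{lem:stretch}.
\begin{itemize}
\item Suppose $b=k-1$. Run a final step with trivial blocks.
The load is $\Oish(n\cdot n/(dx^{k-2}))=\Oish(L)$, and the stretch is $2b+1=2k-1$.

\item Suppose $b=k-2$. Sample each node with probability $\min\{1,C\ln n/r\}$.
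Every node $v$ of degree at least $r$ reads its first $r$ cells and records an edge to a sampled node, which exists with high probability.
This edge has weight at most $\tau_r(v)\le\tau_d(v)$, so we obtain a clustering of the left side with radius $1$ and $\Oish(n/x)$ centers.
Run a final step with these blocks.
The load is $\Oish((n/x)\cdot n/(dx^{k-3}))=\Oish(L)$, and the stretch is $2b+3=2k-1$.

\item The remaining case is $k=4$ and $a=b=1$.
If $d\ge x^2$, run a final step with the base clustering as blocks.
The load is $\Oish(n^2/d^2)=\Oish(L)$, and the stretch is $5$.
If $d<x^2$, first run a growth step with trivial blocks and gain $x^2/d$, which has load $L$ and stretch $3$.
It leaves clusters of radius $2$ on the left, with $\Oish(n/x^2)=\Oish(x^2)$ centers with high probability.
Then run a final step with the base clustering of the right side as blocks.
The load is $\Oish((n/d)x^2)=\Oish(L)$, and the stretch is $7$. \qedhere
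\end{itemize}
\end{proof}

\section{Spanner Adjacency Oracle Lower Bounds}

All graphs in this section are unweighted, and constants may depend on $k$.
A \emph{$(P,Q)$-algorithm} makes at most $P$ probes during preprocessing and at most $Q\ge1$ probes per query.
We place no limit on its computation or memory.
Given the random bits and the preprocessing, the answer to a query depends only on the queried pair and the probes made for it.
Throughout, we set
\[
Z=200Q .
\]

\subsection{Oracles Must Discover Edges}

An oracle can accept a bridge without having seen it in advance.
But suppose that we replace the bridge by a large bundle of edges.
The oracle must now reject most of the bundle, and to do so safely it needs evidence that the queried edge is not alone.
We will arrange that only preprocessing can supply this evidence.

\begin{definition}[Skeletons]
A \textbf{$t$-skeleton} is a random graph $\Lambda$ on a fixed node set, with a fixed number of distinguished edges called \emph{links}, such that no link lies on a cycle of length at most $t+1$.
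Its adjacency lists are ordered independently and uniformly at random.

An algorithm probing $\Lambda$ \emph{finds} an edge if a neighbor probe returns it or an adjacency probe is made to its endpoints.
It \emph{exposes} a link if it finds the link, or if it leaves fewer than $Z$ unprobed cells in the list of one of its endpoints.
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that a $t$-skeleton has $N$ nodes and $M$ links, and that every algorithm making at most $P$ probes to it exposes at most $M/20$ links in expectation.
Let $B\ge1$ be an integer, and suppose that
\[
n\ge2NBZ\qquad\text{and}\qquad s\le MB^2Z/10 .
\]
Then no $(P,Q)$-algorithm produces, with probability at least $2/3$ on every $n$-node graph, an oracle for a $t$-spanner with at most $s$ edges.
\end{lemma}
\begin{proof}
We construct two graphs $G$ and $G'$ and a pair $X$ of edges common to both.

\paragraph{The two graphs.}
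Replace each node $A$ of $\Lambda$ by a set $V_A$ of $BZ$ nodes.
Replace each edge $AA'$ by a \emph{bundle}: a fixed simple $B$-regular bipartite graph between $V_A$ and $V_{A'}$, with both sides permuted uniformly at random.
The bundles are independent, and each has $B^2Z$ edges.
The list of a node of $V_A$ is the list of $A$, with each cell expanded into the node's $B$ neighbors in the corresponding bundle, in increasing order.
Let $G$ consist of two disjoint copies of this graph, padded with isolated nodes to reach $n$.
We write $u^0,u^1$ for the copies of $u$.

Choose a uniformly random link $f=AA'$ and a uniformly random edge $e=(u,v)$ of its bundle.
Let $X=\{u^0v^0,u^1v^1\}$.
To obtain $G'$, \emph{cross} every other edge $(a,b)$ of this bundle: replace $a^0b^0$ and $a^1b^1$ by $a^0b^1$ and $a^1b^0$, in the same cells.
All degrees are unchanged.

\paragraph{Every $t$-spanner of $G'$ meets $X$.}
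A path from $u^0$ to $v^0$ in $G'-X$ projects to a walk from $A$ to $A'$ in $\Lambda$.
The path changes copies exactly when the walk uses $f$, so it uses $f$ an even number of times.
Appending $f$ gives a closed walk that uses $f$ an odd number of times.
The edges of odd multiplicity in a closed walk decompose into cycles, and one of these contains $f$.
So the closed walk has length at least $t+2$, and the path has length at least $t+1$.

\paragraph{The graphs are hard to tell apart.}
Run the algorithm on $G$ and on $G'$ with the same random bits, and query both edges of $X$.
We claim that the two runs are identical with probability at least $9/10$.

Preprocessing on $G$ can be simulated by at most $P$ probes to $\Lambda$.
A neighbor probe is simulated by probing the corresponding cell of $\Lambda$, and an adjacency probe by probing the corresponding pair, regardless of the copies involved.
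The simulator generates a bundle only when it finds the corresponding edge.
Since $f$ is a uniformly random link, it is exposed with probability at most $1/20$.
If it is not exposed, preprocessing is the same on $G$ and $G'$.

Condition on $\Lambda$, on the history of the simulation, on an unexposed $f$, and on $e$.
The unprobed cells of each list of $\Lambda$ are still in uniformly random order.
Independently, the bundle of $f$ is a random bundle conditioned on containing $e$.
By symmetry, any other pair in $V_A\times V_{A'}$ belongs to it with probability at most
\[
\max\left\{\frac{B-1}{BZ-1},\ \frac{B^2Z}{(BZ-1)^2}\right\}\le\frac2Z .
\]

Consider a \emph{blind} execution of the two queries on $G$, with two changes.
Adjacency probes that project to pairs of $V_A\times V_{A'}$ other than $e$ are answered negatively, and the execution aborts if it probes a cell belonging to the bundle of $f$.
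The runs on $G$ and $G'$ both agree with the blind execution, unless it aborts or one of these pairs is in the bundle.

The blind execution makes at most $2Q$ probes.
Before each of them, the cell of $f$ in the list of $A$ is uniform among at least $Z-2Q$ unprobed cells, and likewise for $A'$.
So it aborts with probability at most $2Q/(Z-2Q)=1/99$.
It depends on the bundle of $f$ only through $e$, so one of its pairs is in the bundle with probability at most $2Q\cdot2/Z=1/50$.
The claim follows, since $1/20+1/99+1/50<1/10$.

\paragraph{Conclusion.}
Suppose that the algorithm succeeds with probability at least $2/3$ on every graph.
On $G'$, it then accepts an edge of $X$ with probability at least $2/3$.
Given $G$ and the random bits, $X$ is uniform among $MB^2Z$ disjoint pairs of edges.
So on $G$ it accepts an edge of $X$ with probability at most $1/3+s/(MB^2Z)\le1/3+1/10$.
These probabilities differ by more than $1/10$, contradicting the claim.
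\end{proof}

\subsection{A Lower Bound Matching the Spanner Size}

A graph of high girth is already a useful skeleton.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Let the size bound be $s=\ell n^{1+1/k}$, where $\ell\ge1$ and $Q$ are polylogarithmic.
Set $B=\lceil C\ell^2Z\rceil$ for a large constant $C$, and $N=\lfloor n/(2BZ)\rfloor$.
Take an $N$-node graph with $M=\Omega(N^{1+1/k})$ edges and girth at least $2k+2$, and declare all its edges to be links.
This is a $(2k-1)$-skeleton. Since $k\ge2$,
\[
MB^2Z=\Omega\big(n^{1+1/k}B^{1-1/k}Z^{-1/k}\big)=\Omega\big(n^{1+1/k}\sqrt{B/Z}\big),
\]
which is at least $10s$ when $C$ is large.

With $P$ probes an algorithm finds at most $P$ links.
Any other exposed link occupies one of fewer than $Z$ unprobed cells at some node, so there are at most $NZ$ of these.
For large $n$ we have $NZ\le M/40$.
Lemma~\ref{lem:reduction} therefore rules out $P\le M/40$, and $M=\Omish(n^{1+1/k})$.
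\end{proof}

\subsection{A Lower Bound Exceeding the Spanner Size}

To go further, we hide each link among many useless edges.
Such edges create shortcuts, but in the following construction a cycle pays two extra edges for every link it uses.
This is the same factor of $3$ that appeared in the algorithm.

\begin{lemma}\label{lem:hidden}
Let $\Gamma$ be a graph with $M$ edges, girth at least $2h+2$, and minimum degree at least $g$, where $g\ge2Z$ is an integer.
There is a $(6h+4)$-skeleton with at most $4M$ nodes and exactly $M$ links, in which every algorithm making $P\le gM/10^4$ probes exposes at most $M/20$ links in expectation.
\end{lemma}
\begin{proof}
Replace each node $A$ of $\Gamma$ by $\deg(A)$ \emph{ports} and $g$ \emph{hubs}, and join each of these ports to each of these hubs.
Choose independent, uniformly random bijections $\pi_A$ from the edges of $\Gamma$ at $A$ to the ports of $A$.
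For each edge $f=AA'$ of $\Gamma$, add a link between $\pi_A(f)$ and $\pi_{A'}(f)$.
There are $2M$ ports and at most $2M$ hubs, and every port has $g$ hubs and one link in its list.

The links on any cycle through a link form a closed trail in $\Gamma$, so there are at least $2h+2$ of them.
Between two consecutive links, the cycle travels between distinct ports of the same node of $\Gamma$, which takes at least two edges.
Its length is thus at least $6h+6$, and we have a $(6h+4)$-skeleton.

A port with fewer than $Z$ unprobed cells has been probed more than $g/2$ times.
Such ports account for at most $2P/g\le M/5000$ exposed links.
It remains to bound the number of links found.

The \emph{location} of the link of $f$ consists of $f$, its two ports, and the two cells that it occupies.
We help the algorithm by announcing the location of every link it finds.
Fix its random bits and the lists of the hubs.
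Also fix, for each port, a random order of its hubs, and hand them out in this order as new non-link cells are probed; this generates the lists with the correct distribution.
Now the answer to any probe that does not find a new link is determined by the locations announced so far.

Give each possible location for $f=AA'$ the \emph{mass}
\[
\frac{3}{\deg(A)}\cdot\frac{3}{\deg(A')}\cdot\frac1{(g+1)^2}.
\]
We use two facts about these masses.
\begin{itemize}
\item The probability that given locations of distinct links are all correct is at most the product of their masses.
Indeed, prescribing $a$ values of a random bijection between $D$-element sets succeeds with probability at most $(D-a)!/D!\le(D!)^{-a/D}\le(3/D)^a$.
Given the bijections, the cells of the links are independent and uniform.

\item The locations that would make a given probe find a link have total mass at most $9/g$.
A neighbor probe at a port of $A$ fixes that port and its cell.
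Summing over the $\deg(A)$ choices of $A'$, the $\deg(A')$ ports of $A'$, and the $g+1$ cells there gives $9/(g+1)$.
An adjacency probe fixes both ports, and summing over the two cells gives at most $9/g^2$.
\end{itemize}

Let $p=\lceil M/100\rceil$, and fix the $p$ times at which the first $p$ links are to be found.
The first $i-1$ locations determine the probe made at the $i$th of these times.
Summing over the locations one at a time, the two facts bound the probability of these finding times by $(9/g)^p$.
Hence
\[
\Pr[\text{at least $p$ links are found}]\le\binom Pp\left(\frac9g\right)^p\le\left(\frac{27P}{gp}\right)^p\le0.27^{\,p}\le\frac1{100},
\]
where the last step uses $M\ge g^2/2\ge80000$.
The expected number of links found is therefore at most $M/100+M/100$, and the expected number exposed is less than $M/20$.
\end{proof}

Combining the two lemmas gives a bound for every spanner size, in terms of whatever high-girth graphs are available.

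\begin{theorem}\label{thm:tradeoff}
Fix $h\ge1$ and $\alpha,\delta>0$.
Suppose that for all large $N$ there is an $N$-node graph with $\Omega(N^{1+\alpha})$ edges and girth at least $2h+2$.
Let $n\le s\le n^{2-\delta}$ and $Q=n^{o(1)}$.
If a $(P,Q)$-algorithm produces, with probability at least $2/3$ on every $n$-node graph, an oracle for a $(6h+4)$-spanner with at most $s$ edges, then
\[
P=\Omega\left(\Big(\frac{n^2}{sQ}\Big)^{1+\frac{\alpha}{1+\alpha}}\right).
\]
\end{theorem}
\begin{proof}
Let $B=\lceil320s/n\rceil$ and $M_0=\lfloor n/(8BZ)\rfloor=\Theta(n^2/(sQ))$.
By assumption, after deleting surplus edges, there is a graph of girth at least $2h+2$ with exactly $M_0$ edges and $N_0=O(M_0^{1/(1+\alpha)})$ nodes.
Repeatedly delete nodes of degree less than $g=\lfloor M_0/(2N_0)\rfloor$.
This leaves a graph $\Gamma$ with minimum degree at least $g$ and with $M\in[M_0/2,M_0]$ edges.
Here $g=\Omega(M_0^{\alpha/(1+\alpha)})$ is polynomial in $n$, so $g\ge2Z$ for large $n$.

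Apply Lemma~\ref{lem:hidden} to $\Gamma$.
The resulting skeleton has $N\le4M_0$ nodes, so $2NBZ\le n$.
Also $M\ge n/(32BZ)$, so $MB^2Z\ge nB/32\ge10s$.
Lemma~\ref{lem:reduction} now gives $P>gM/10^4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
For $h=\lfloor k/3\rfloor$ we have $2k-1\le6h+4$.
Apply Theorem~\ref{thm:tradeoff} with $\alpha=1/h$, $s=\Oish(n^{1+1/k})$, and $Q=\Oish(1)$.
\end{proof}

Finally, Lazebnik, Ustimenko, and Woldar \cite{LUW95} construct, for every $h\ge2$, graphs of girth at least $2h+2$ with $\Omega(N^{1+2/(3h-2)})$ edges.
For this value of $\alpha$ we have $\alpha/(1+\alpha)=2/(3h)\ge2/k$, which gives a superlinear bound that needs no conjecture.

\begin{corollary}
For every fixed $k\ge6$, \texttt{Spanner Adjacency Oracle} unconditionally requires $\Omish(n^{1+1/k-2/k^2})$ preprocessing time.
\end{corollary}

\end{document}
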